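\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\trp}{\textsf{AdapTRP}}
\newcommand{\tsp}{\textsf{AdapTSP}}
\newcommand{\iso}{\textsf{Isolation}}
\newcommand{\Explore}{\textsf{Explore}}
\newcommand{\Walk}{\textsf{Walk}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\eps}{\varepsilon}

\title{Nearly Optimal Approximation Algorithms for\\
Adaptive Repairman and Adaptive TSP Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
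In adaptive routing, one of $m$ known scenarios is drawn at random in an $n$-point
metric, and a vehicle learns about it only by visiting vertices. Gupta, Nagarajan and
Ravi gave $O(\log^2 n\log m)$-approximations for the adaptive traveling salesman and
traveling repairman problems, and left the approximability of the latter open. Their
ratio is the product of a group Steiner factor and $O(\log m)$ rounds of learning.

We show that these two losses do not multiply. For every fixed $\eps>0$ we give a
deterministic polynomial-time $O(\log^{1+\eps}m)$-approximation for the adaptive
repairman problem in arbitrary metrics. The ratio is $O(\log m)$ in time
$(nm)^{O(\log\log m)}$. The problem is hard to approximate within $\log^{1-\eps}m$, so
the exponent is optimal.

The result comes from a general reduction: for any adaptive routing problem with a
latency objective, adaptivity \emph{adds} $O(\log^{1+\eps}m)$ to the ratio of an
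associated deterministic problem. The reduction also shows that adaptive TSP is as
approximable as group Steiner tree, and it gives an $O(\log^{1+\eps}m)$-approximation for
uniform-prior decision trees with metric switching costs. The proof charges the loss in
finding a tour to the Shannon information that the tour collects.
\end{abstract}

\section{Introduction}

The three problems below have the same input: a metric $(V,d)$ on $n$ vertices, a root
$r$, and distinct demand sets $S_1,\dots,S_m\subseteq V$ with probabilities
$p_1,\dots,p_m$. One set is drawn. A vehicle starts at $r$ and finds out whether a vertex
has demand when it arrives there. It may use what it has seen to choose its next move.
\begin{itemize}
\item \emph{Adaptive traveling repairman} (\trp). Minimize the expected sum of the arrival
times at the demands.
\item \emph{Adaptive TSP} (\tsp). Minimize the expected length of a tour that serves all
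demands and returns to $r$.
\item \emph{Isolation.} Minimize the expected length of a tour that identifies the set
that was drawn. On a star this is the optimal decision tree problem. A general metric
allows a cost for switching from one test to another.
\end{itemize}

Gupta, Nagarajan and Ravi~\cite{GNR} gave an optimal $O(\log m)$-approximation for
decision trees and $O(\log^2n\log m)$-approximations for these three problems. Their
algorithms work in $O(\log m)$ rounds. Each round solves a group Steiner problem in order
to rule out a constant fraction of the scenarios. For \trp{} the ratio improves to
$O(\log n\log m)$ on trees, while the known hardness has a single
logarithm~\cite{Nag}. Their paper ends by asking for this gap to be closed.

Better group Steiner subroutines cannot close it within that analysis. The problem solved
in one round is hard to approximate within an almost logarithmic factor, even on trees and
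in quasi-polynomial time~\cite{HK,CRSVZ}. An analysis that pays this factor in each of
$\log m$ rounds is therefore left with two logarithms. We show that the difficulty of a
round can be traded against the number of rounds.

\subsection{Our Results and Techniques}

Throughout, $\eps\in(0,1]$ is an arbitrary constant. Our algorithms are deterministic.

\begin{theorem}\label{thm:trp}
\trp{} has a polynomial-time $O(\log^{1+\eps}m)$-approximation algorithm on every metric.
\end{theorem}

The ratio does not depend on $n$. A ratio of $\log^{1-\eps}m$ is impossible under a
standard assumption, even on trees (Appendix~\ref{app:hard}). So the correct exponent of
the logarithm is one, where the bound of~\cite{GNR} has three on general metrics and two
on trees.

\begin{theorem}\label{thm:tsp}
The following hold on every metric.
\begin{enumerate}
\item[(a)] If the scenarios are equally likely, then \iso{} and \tsp{} have
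polynomial-time $O(\log^{1+\eps}m)$-approximation algorithms.
\item[(b)] For arbitrary probabilities, a $\gamma$-approximation for group Steiner tree
with at most $m$ groups gives an $O(\gamma+\log^{1+\eps}m)$-approximation for \iso{} and
\tsp. In particular, $O(\log^{2+\eps}m)$ is achievable in polynomial time.
\item[(c)] For arbitrary probabilities, the expected time at which the last demand is
served has a polynomial-time $O(\log^{1+\eps}m)$-approximation algorithm.
\end{enumerate}
\end{theorem}

It is shown in~\cite{GNR} that \tsp{} is at least as hard as group Steiner tree, and hence
hard within $\log^{2-\eps}m$ by~\cite{HK}. Part~(b) is the converse reduction. Parts~(a)
and~(c) locate the source of the second logarithm. It is needed only when the vehicle must
\emph{certify} a scenario that is already more likely than all the others together. In
both theorems, the factor $\log^{\eps}m$ disappears if we allow time
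$(nm)^{O(\log\log m)}$.

Both theorems follow from Theorem~\ref{thm:general}, which allows arbitrary observations
and any objective that integrates a monotone backlog over time. It gives the ratio
$O(\rho+\log^{1+\eps}m)$, where $\rho$ is the guarantee for a deterministic problem.

The main idea is that a tour that is hard to find is also very informative. Suppose that a
tour of length $B$ separates half of the probability mass from the rest, using $k$ stops of
equal importance. An efficient algorithm may separate only a $1/\log k$ fraction with this
length. But if its own stops are of similar size, then each scenario that it separates
lands in a class of probability about $1/k$, and we learn about $\log k$ bits. The two
logarithms cancel, and we gain $\Omega(1)$ bits per length $B$. There are only $\log m$
bits to learn.

The stops of the algorithm need not resemble those of the optimum, so the cancellation has
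to be built into the algorithm. We use a Lagrangian form of recursive greedy in which a
stop earns a bonus for the harm it can do at each level of the recursion. The bonuses of a
stop of mass $q$ total $O(q\log(2/q))$ in the binary recursion, which is its contribution
to the entropy. To control the running time, we choose intermediate points from nets and
abandon a branch of the recursion once its description becomes too long. A random rotation
of the optimal tour shows that little is lost this way.

\medskip\noindent\textbf{Paper Outline:} Section~\ref{sec:general} proves the general
theorem. Sections~\ref{sec:trp} and~\ref{sec:tsp} deduce Theorems~\ref{thm:trp}
and~\ref{thm:tsp}. The lower bound is in Appendix~\ref{app:hard}.

\subsection{Other Related Work}

Navidi, Kambadur and Nagarajan~\cite{NKN} placed these problems in a framework of adaptive
submodular routing, and obtained the ratio $O(\log^{2+\eps}n\log m)$ for \trp. Their bound
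is also a routing factor times a learning factor. The routing factor comes from group
Steiner tree~\cite{GKR} or submodular orienteering~\cite{CP}; see~\cite{RZ,Roh,CRSVZ} for
recent work on the latter. The closest precedent that we know for our cancellation is the
analysis of Li, Liang and Mussmann~\cite{LLM}. For decision trees with unit costs and a
uniform prior, they show that the greedy ratio improves as the optimum grows. There is no
routing loss in their setting.

We use several known ideas. Following the majority outcome down the optimal tree is
from~\cite{GNR}. The doubling argument is standard for latency
problems~\cite{CGRT,INZ,NKN}. Recursive greedy for walks is due to Chekuri and
P\'al~\cite{CP}. Chekuri, Even and Kortsarz~\cite{CEK} used larger branching to make a
recursive greedy algorithm polynomial on trees, at a loss of $\log^\eps n$. Our nets play
the role of Arora's portals~\cite{Aro}. Telescoping the growth of balls over scales is
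familiar from tree embeddings~\cite{FRT,BM}, although we use no embedding.

\section{Preliminaries}

Logarithms are to base two, and $m\ge2$. Distances are non-negative integers, and distinct
vertices may be at distance zero. An \emph{$r$-tour} $\tau$ is a sequence of vertices that
starts and ends at $r$, and $d(\tau)$ is its length. We also write $\tau$ for its vertex
set. Running times omit a polynomial in the bit length of the input.

\paragraph{Adaptive Latency} In scenario $i\in[m]$, vertex $v$ shows a known \emph{signal}
$s_v(i)$. In the problems above, the signal is the bit $[v\in S_i]$. Scenarios
\emph{agree on} $A\subseteq V$ if they show the same signals at all vertices of $A$. A
\emph{strategy} is a decision tree. Its nodes are labeled by vertices, its root is labeled
$r$, and the children of a node correspond to signals. It determines a walk in each
scenario $i$. Let $A_i(t)$ be the set of vertices that this walk has visited by time $t$.

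\begin{definition}[Adaptive Latency]
The input is a metric, a root, probabilities $p_i>0$, signals, and polynomial-time
computable \emph{backlog} functions $g_i:2^V\to\mathbb{Q}_{\ge0}$. Each $g_i$ is
non-increasing under inclusion, and $g_i(V)=0$. The goal is a strategy that minimizes
$\sum_i p_i\int_0^\infty g_i(A_i(t))\,dt$.
\end{definition}

For example, \trp{} is the case $g_i(A)=|S_i\setminus A|$.

\paragraph{Useful Deterministic Problems} The first problem depends on the objective. It
asks us to compete with a single tour $\sigma$, which receives credit only on scenarios
that it cannot tell apart. A \emph{class of $A$} is a maximal set of scenarios that agree
on $A$.

\begin{definition}[Finisher]
A \emph{$\rho$-finisher} is an algorithm that is given a set $A\subseteq V$ containing
$r$, a class $M$ of $A$, and a bound $B>0$. It returns an $r$-tour $\tau$ with
$d(\tau)\le\rho B$ such that
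\begin{equation}\label{eq:fin}
\sum_{i\in M}p_ig_i(A\cup\tau)\ \le\ \frac1{16}\sum_{i\in M}p_ig_i(A)
+2\Big[\sum_{i\in C}p_ig_i(A\cup\sigma)+\sum_{i\in M\setminus C}p_ig_i(A)\Big]
\end{equation}
for every $r$-tour $\sigma$ with $d(\sigma)\le B$ and every set $C\subseteq M$ of
scenarios that agree on $\sigma$.
\end{definition}

The second problem is the same for all objectives. Let $\mu$ be a probability measure on
$[m]$, and let each vertex $v$ have a set $D_v\subseteq[m]$. For a sequence
$S=(v_1,\dots,v_t)$, put $D(S)=\bigcup_kD_{v_k}$. The \emph{parts of $S$ given
$K\subseteq[m]$} are the disjoint sets
\[
P_k=D_{v_k}\setminus(K\cup D_{v_1}\cup\dots\cup D_{v_{k-1}}),\qquad k=1,\dots,t.
\]
For an $r$-tour $\tau=(r,v_1,\dots,v_t,r)$, take the parts of $(v_1,\dots,v_t)$ given
$\emptyset$ and define
\[
\gain(\tau)=\sum_{k:\,\mu(P_k)>0}\mu(P_k)\log\frac2{\mu(P_k)} .
\]

\begin{definition}[Informative Tour]
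A \emph{$\beta$-algorithm for informative tours} is given the metric, the root, $\mu$, the
sets $D_v$ and a bound $B>0$. It either fails or returns an $r$-tour $\tau$ with
\[
\gain(\tau)>0\qquad\text{and}\qquad d(\tau)\le\beta B\cdot\gain(\tau).
\]
It may fail only if $\mu(D(\sigma))<1/16$ for every $r$-tour $\sigma$ with
$d(\sigma)\le B$.
\end{definition}

The two sides of this definition are measured differently. The optimum is promised to
cover mass, and the algorithm is rewarded for entropy. This is why a constant $\beta$ is
possible in quasi-polynomial time, although covering mass is hard to approximate.

\section{Approximation Algorithm for Adaptive Latency}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $2\le R\le m$ be an integer. An adaptive latency problem with a polynomial-time
$\rho$-finisher has an $O(\rho+R\log m)$-approximation algorithm that runs in time
$(nm)^{O(1+\log_R\log m)}$.
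\end{theorem}

With $R=\max\{2,\lceil\log^\eps m\rceil\}$, the ratio is $O(\rho+\log^{1+\eps}m)$ and the
time is $(nm)^{O(1/\eps)}$. With $R=2$, the ratio is $O(\rho+\log m)$ and the time is
$(nm)^{O(\log\log m)}$. The theorem combines Theorems~\ref{thm:reduction}
and~\ref{thm:tour}, which are proved in the next two subsections.

\subsection{Algorithm for Adaptive Latency using Informative Tours}

\begin{theorem}\label{thm:reduction}
A $\rho$-finisher and a $\beta$-algorithm for informative tours, with $\beta\ge1$, give an
$O(\rho+\beta\log m)$-approximation for adaptive latency. The reduction takes polynomial
time.
\end{theorem}

\paragraph{Exploration} Consider a set $M$ of scenarios with weights $w_i\ge0$ and
$w(M)>0$. At each vertex $v$, fix a signal whose scenarios in $M$ have the largest total
weight, and call it the \emph{common} signal. Let $D_v$ consist of the scenarios in $M$
that show any other signal at $v$. We call $M$ \emph{$B$-quiet} if
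$w(D(\sigma))<w(M)/16$ for every $r$-tour $\sigma$ with $d(\sigma)\le B$. A set of weight
zero is also called $B$-quiet. On a quiet set, every strategy with time $B/2$ follows one
fixed walk for most of the weight. The following procedure reaches such a set.

\begin{alg}[$\Explore(M,w,B)$]
Keep the weights $w$ fixed and repeat these steps.
\begin{enumerate}
\item If $w(M)=0$, stop. Otherwise compute the sets $D_v$ for the current $M$, and run the
informative tour algorithm with $\mu=w/w(M)$ on $M$ and bound $B$. If it fails, stop.
\item Let $\tau$ be the tour returned. If traversing $\tau$ would bring the total length of
this call above $32\beta B\lceil\log m\rceil$, \emph{abort}.
\item Traverse all of $\tau$. Remove from $M$ the scenarios that disagree with the signals
seen.
\end{enumerate}
\end{alg}

\begin{claim}\label{cl:explore}
If \Explore{} stops without aborting, its final set is $B$-quiet. The scenarios in which
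it aborts carry at most $1/16$ of the initial weight. Its decision tree contains fewer than
$m$ tours.
\end{claim}

\begin{proof}
The first statement follows from the condition under which the subroutine may fail.

Consider a tour $\tau$ computed for a set $M$. Partition $M$ according to the signals on
$\tau$, and let $H(M)$ be the entropy of this partition under $\mu=w/w(M)$. Each part $P_k$
of $\tau$ is a union of cells of this partition. Such a cell has mass at most $\mu(P_k)$.
It also has mass at most $1/2$, because its signal at $v_k$ is not the common one. Hence
\[
H(M)\ \ge\ \sum_{k:\,\mu(P_k)>0}\mu(P_k)\max\Big\{1,\log\frac1{\mu(P_k)}\Big\}
\ \ge\ \frac12\gain(\tau).
\]
In particular $H(M)>0$. So each tour splits its set of scenarios, and there are fewer than
$m$ tours. We also get $d(\tau)\le2\beta B\cdot H(M)$.

Now run the procedure without the abort rule, from an initial set $M_0$. Draw the scenario
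in proportion to $w$. By the chain rule, the sum of $\frac{w(M)}{w(M_0)}H(M)$ over all sets
$M$ at which a tour is traversed equals the entropy of the final partition. This is at most
$\log m$. The expected total length is therefore at most $2\beta B\log m$. Markov's
inequality bounds the probability of an abort by $1/16$.
\end{proof}

\paragraph{The overall algorithm} We alternate exploration and finishing, with a doubling
bound.

\begin{alg}\label{alg:main}
At time zero, visit all vertices at distance zero from $r$. Then run phases
$\ell=0,1,\dots$ with $B=2^\ell$. Let $A$ be the set visited before the phase, and let $M$
be the class of $A$ that has been observed.
\begin{enumerate}
\item Set $w_i=p_ig_i(A)$ for $i\in M$. If $w(M)=0$, terminate.
\item If $B\ge n\cdot\max_{u,v}d(u,v)$, visit all vertices and terminate.
\item Run $\Explore(M,w,B)$. Let $A'$ be the set visited so far, and let $M'$ be the
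observed class of $A'$.
\item Traverse the tour returned by the finisher on $(A',M',B)$.
\end{enumerate}
\end{alg}

The number of phases is polynomial. In each phase the possible sets $M$ are disjoint, so
the whole decision tree can be built in polynomial time. Phase $\ell$ has length at most
$\alpha2^\ell$ in every scenario, where $\alpha=\rho+32\beta\lceil\log m\rceil$.

\paragraph{Analysis} Let $Z_\ell$ be the expected backlog of the algorithm at the start of
phase $\ell$; it is zero in scenarios where the algorithm has terminated. Fix an optimal
strategy, with visited sets $A_i^*(t)$. Its expected backlog
$Z^*(t)=\sum_ip_ig_i(A^*_i(t))$ is non-increasing, and $\Opt=\int_0^\infty Z^*(t)\,dt$.

\begin{claim}\label{cl:phase}
For every $\ell\ge0$, we have $Z_{\ell+1}\le\frac14Z_\ell+2Z^*(2^{\ell-1})$.
\end{claim}

\begin{proof}
Fix a state $(A,M)$ at the start of the phase. If Step~1 or Step~2 terminates, no backlog
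remains. Otherwise, the scenarios in which \Explore{} aborts contribute at most $w(M)/16$
to $Z_{\ell+1}$, by Claim~\ref{cl:explore}. Final sets of weight zero contribute nothing.

Let $M'$ be any other final set. It is $B$-quiet. Descend the optimal tree from its root,
always taking the child for the signal that is common in $M'$. Stop when that child does
not exist, or when the next move would end after time $B/2$. Returning to $r$ gives a tour
$\sigma$ with $d(\sigma)\le B$.

Put $C=M'\setminus D(\sigma)$. The scenarios in $C$ show the common signal everywhere on
$\sigma$. So they agree on $\sigma$, and $A_i^*(B/2)=\sigma$ for $i\in C$. Moreover
$w(M'\setminus C)<w(M')/16$, and $p_ig_i(A')\le w_i$ for all $i\in M'$. By~\eqref{eq:fin}
and monotonicity, the contribution of $M'$ to $Z_{\ell+1}$ is at most
\[
\frac{w(M')}{16}+2\Big[\sum_{i\in M'}p_ig_i(A^*_i(B/2))+\frac{w(M')}{16}\Big].
\]
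Sum over the disjoint sets $M'$ and then over the states $(A,M)$. The weights $w(M)$ add up
to $Z_\ell$, and their total coefficient is at most $\frac1{16}+\frac3{16}=\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The algorithm costs at most $\alpha X$, where $X=\sum_\ell2^\ell Z_\ell$ is a finite sum.
Before time one, a strategy can visit only vertices at distance zero from $r$. So
$Z_0\le\Opt$. Also $2^\ell Z^*(2^{\ell-1})\le4\int_{2^{\ell-2}}^{2^{\ell-1}}Z^*(t)\,dt$.
Claim~\ref{cl:phase} now gives
\[
X\ \le\ Z_0+\frac X2+4\sum_{\ell\ge0}2^\ell Z^*(2^{\ell-1})\ \le\ \frac X2+17\,\Opt .
\]
Thus the cost is at most $34\alpha\cdot\Opt$.
\end{proof}

\subsection{Algorithm for Informative Tours}

\begin{theorem}\label{thm:tour}
For every integer $2\le R\le m$, there is a $2560R$-algorithm for informative tours that
runs in time $(nm)^{O(1+\log_R\log m)}$.
\end{theorem}

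\paragraph{An unweighted graph} Let $T=R^h$ be the least power of $R$ with $T\ge4m+2$, and
put $\lambda=4B/T$. Join each pair of distinct vertices $u,v$ with $d(u,v)\le B$ by a path
of $\max\{1,\lceil d(u,v)/\lambda\rceil\}$ edges. The internal vertices of these paths are
new, and their sets $D_v$ are empty. Let $G$ be the component of $r$. It has $N\le n^2T$
vertices.

Write $\dist$ for the distance in $G$, and $\Ball(z,a)$ for the set of vertices within
distance $a$ of $z$. A \emph{walk} is any sequence $S$ of vertices of $G$, and $\len(S)$ is
the sum of the distances between consecutive entries. Deleting the new vertices from a
closed walk $S$ through $r$ leaves an $r$-tour of length at most $\lambda\len(S)$. It does
not change the non-empty parts.

\paragraph{Nets and weights} Put $\eta=1/(4h)$ and $\delta_j=\eta R^j$. For
$j=0,\dots,h$, build a net $\mathcal N_j$ as follows. Scan the vertices $z$ of $G$ in
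non-increasing order of $|\Ball(z,\delta_j/2)|$. If $z$ is within distance $\delta_j$ of a
net point chosen earlier, let $\pi_j(z)$ be such a point. Otherwise add $z$ to
$\mathcal N_j$ and set $\pi_j(z)=z$. Distinct net points are more than $\delta_j$ apart,
and
\begin{equation}\label{eq:net}
\dist(z,\pi_j(z))\le\delta_j,\qquad
|\Ball(\pi_j(z),\delta_j/2)|\ge|\Ball(z,\delta_j/2)| .
\end{equation}
Since $\delta_0<1$, the map $\pi_0$ is the identity. Give each $y\in\mathcal N_j$ the
weight
\[
\omega_j(y)=\frac{|\Ball(y,\delta_j/2)|}{|\Ball(y,5R^{j+1})|}\ \in(0,1].
\]
Let $c$ be the least integer with $R^c\ge48hR$. Then $c=O(1+\log_R\log m)$. Put
$W_{\min}=N^{-128c}$.

\paragraph{Scores} Put $\kappa_j=4R^j/T$ and $\theta=1/(128T)$. For $q\ge0$, $1\le j\le h$
and $0\le t\le R$, define
\[
\varphi_0(q)=\min\{q,\kappa_0\},\qquad
\varphi_{j,t}(q)=\varphi_{j-1}(q)+t\cdot\min\{q,\kappa_{j-1}\},\qquad
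\varphi_j=\varphi_{j,R}.
\]
The \emph{score} of a walk $S$ given $K\subseteq[m]$ is
\[
\Phi_{j,t}(S\mid K)=\sum_{P}\varphi_{j,t}(\mu(P))-\theta\len(S),
\]
where $P$ ranges over the parts of $S$ given $K$. Define $\Phi_j$ from $\varphi_j$ in the
same way. If $S'$ starts where $S$ ends, then every score satisfies
\begin{equation}\label{eq:add}
\Phi(S\circ S'\mid K)=\Phi(S\mid K)+\Phi(S'\mid K\cup D(S)).
\end{equation}

\paragraph{Algorithm} The following procedure returns a walk from $u$ to $x$ for every
vertex $x$ of $G$. The set $K$ holds the scenarios that are already covered. The number
$W$ is the \emph{weight} of the call.

\begin{alg}[$\Walk(j,u,K,W)$]\label{alg:walk}\leavevmode
\begin{enumerate}
\item Set $F_0(x)=(u,x)$ for all $x$. If $j=0$ or $W<W_{\min}$, return $F_0$.
\item Let $Y=\mathcal N_{j-1}\cap\Ball(u,2R^j)$. This set contains $\pi_{j-1}(u)$.
\item For $t=1,\dots,R$:
\begin{enumerate}
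\item for each $y\in Y$, compute
$S_y=\Walk\big(j-1,\ y,\ K\cup D(F_{t-1}(y)),\ W\omega_{j-1}(y)\big)$;
\item for each $x$, let $F_t(x)$ be a walk that maximizes $\Phi_{j,t}(\cdot\mid K)$ among
the walks $F_{t-1}(y)\circ S_y(x)$ with $y\in Y$.
\end{enumerate}
\item Return $F_R$.
\end{enumerate}
\end{alg}

The main algorithm computes $F=\Walk(h,u,\emptyset,1)$ for each $u\in\mathcal N_h$. If
some $u$ satisfies
\begin{equation}\label{eq:accept}
\Phi_h(F(r)\mid\emptyset)-\theta\dist(r,u)>0,
\end{equation}
it returns the $r$-tour $\tau$ that goes from $r$ to $u$ and then follows $F(r)$, with the
new vertices deleted. Otherwise it fails.

\paragraph{Analysis} We first bound the running time and show that any returned tour is
informative. We then show that the algorithm does not fail when a good tour exists.

\begin{claim}\label{cl:time}
The algorithm runs in time $(nm)^{O(c)}$.
\end{claim}

\begin{proof}
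Consider a call at level $j\ge1$. The balls $\Ball(y,\delta_{j-1}/2)$ with $y\in Y$ are
disjoint, and they lie in $\Ball(u,3R^j)$. This last ball is contained in $\Ball(y,5R^j)$
for every $y\in Y$. Therefore $\sum_{y\in Y}\omega_{j-1}(y)\le1$.

So the recursive calls made by a call of weight $W$ have total weight at most $RW$. The
calls at any one level thus have total weight at most $NR^h=NT$. At most $hNT/W_{\min}$
calls get past Step~1, and each of them makes at most $RN$ recursive calls. The walks at
level $j$ have $O(R^j)$ entries, so the remaining work per call is polynomial. Finally,
$T=O(m^2)$ and $N\le n^2T$.
\end{proof}

The next claim is where the levels of the recursion are paid for by information.

\begin{claim}\label{cl:sound}
A returned tour satisfies $\gain(\tau)>0$ and $d(\tau)\le2560RB\cdot\gain(\tau)$.
\end{claim}

\begin{proof}
Let $0<q\le1$. We have
$\varphi_h(q)=\min\{q,\kappa_0\}+R\sum_{j=0}^{h-1}\min\{q,\kappa_j\}$, where
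$\kappa_j=4R^{j-h}$. At most $\log(4/q)$ of these indices have $\kappa_j\ge q$. The
remaining $\kappa_j$ form a geometric series with sum at most $2q$. Hence
\[
\varphi_h(q)\ \le\ q+Rq\Big(\log\frac4q+2\Big)\ \le\ 5R\cdot q\log\frac2q .
\]
Let $L=\dist(r,u)+\len(F(r))$. By~\eqref{eq:accept}, $0\le\theta L<5R\cdot\gain(\tau)$.
So the gain is positive, and
$d(\tau)\le\lambda L\le(\lambda/\theta)\cdot5R\cdot\gain(\tau)$. Finally,
$\lambda/\theta=512B$.
\end{proof}

From now on, suppose that some $r$-tour $\sigma$ has $d(\sigma)\le B$ and
$\mu(D(\sigma))\ge1/16$. We spread both its length and its mass over $T$ positions.

\begin{claim}\label{cl:ref}
There are vertices $z_s$ of $G$ and non-negative measures $\nu_s$ on $[m]$, for
$s\in\mathbb Z_T$, such that:
\begin{enumerate}
\item[(i)] $\dist(z_s,z_{s+1})\le1$ for all $s$, and some $z_s$ equals $r$;
\item[(ii)] $\nu_s$ is supported on $D_{z_s}$ and has total mass at most $4/T$;
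\item[(iii)] $\sum_s\nu_s\le\mu$ pointwise, and $\sum_s\nu_s$ has total mass at least
$1/16$.
\end{enumerate}
\end{claim}

\begin{proof}
View $\sigma$ as a sequence that includes $r$. Let $Q_1,\dots,Q_k$ be its parts of positive
mass given $\emptyset$, and let $o_1,\dots,o_k$ be their vertices. Then $k\le m$. Follow
$r,o_1,\dots,o_k,r$ along the paths of $G$. This takes at most $B/\lambda+m+1=T/4+m+1$
steps.

At each $o_b$, insert $\lceil T\mu(Q_b)/4\rceil$ extra copies of $o_b$. Divide the
restriction of $\mu$ to $Q_b$ equally among these copies, and give the zero measure to all
other positions. At most $T/4+m$ copies are inserted. So there are at most
$T/2+2m+1\le T$ positions, and we pad the cycle with copies of $r$.
\end{proof}

Given an offset $a\in\mathbb Z_T$, the \emph{level-$j$ blocks} are the cyclic intervals
$[a+bR^j,\,a+(b+1)R^j)$ with $0\le b<R^{h-j}$. A block of level $j\ge1$ consists of $R$
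blocks of level $j-1$, its \emph{children}. If a level-$j$ block $I$ begins at position
$s$, its \emph{anchor} is $u(I)=\pi_j(z_s)$. The level-$h$ block has weight $1$. A child
$I'$ of a level-$j$ block $I$ has weight $W(I')=W(I)\,\omega_{j-1}(u(I'))$. Position $s$ is
\emph{live} if $W(\{s\})\ge W_{\min}$.

\begin{claim}\label{cl:live}
For some offset, the measures $\nu_s$ of the live positions have total mass at least
$1/32$.
\end{claim}

\begin{proof}
Fix a vertex $z$, and put $f_j=\log|\Ball(z,\eta R^j/2)|$ for all $j\ge0$. This sequence is
non-decreasing and lies in $[0,\log N]$. We have
$\Ball(\pi_j(z),5R^{j+1})\subseteq\Ball(z,6R^{j+1})$, and $6R^{j+1}\le\eta R^{j+c}/2$ by
the choice of $c$. Together with~\eqref{eq:net}, this gives
\begin{equation}\label{eq:tele}
\sum_{j=0}^{h-1}\log\frac1{\omega_j(\pi_j(z))}\ \le\ \sum_{j=0}^{h-1}(f_{j+c}-f_j)
\ \le\ c\log N .
\end{equation}

Choose $a$ and $s$ independently and uniformly from $\mathbb Z_T$. The level-$j$ block
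containing $s$ begins at $s-((s-a)\bmod R^j)$. This position is uniform on $\mathbb Z_T$,
because $s$ is independent of $s-a$. By linearity of expectation,
$\mathbf E[\log(1/W(\{s\}))]$ is the average of the left side of~\eqref{eq:tele} over
$z=z_0,\dots,z_{T-1}$. So it is at most $c\log N$.

By Markov's inequality, $s$ fails to be live with probability at most $1/128$. For some
offset, then, at most $T/128$ positions are not live. They carry mass at most
$\frac T{128}\cdot\frac4T=\frac1{32}$, out of a total of at least $\frac1{16}$.
\end{proof}

Fix this offset. For a block $I$, let $\nu_I$ be the sum of $\nu_s$ over the live positions
$s\in I$. If $I$ has level $j$, then Claim~\ref{cl:ref} gives
\begin{equation}\label{eq:cap}
\nu_I(P)\le\min\{\mu(P),\kappa_j\}\qquad\text{for every }P\subseteq[m].
\end{equation}
Put $L_j=(1+(2j+1)\eta)R^j$. Then $L_j\ge R^j+\delta_j$ and $L_h\le2T$. For $j\ge1$ we also
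have $L_j=\delta_j+R(\delta_{j-1}+L_{j-1})$. Write $\overline K=[m]\setminus K$.

\begin{lemma}\label{lem:main}
Let $I=[s,s+R^j)$ be a level-$j$ block, and let $K\subseteq[m]$ be arbitrary. Let
$F=\Walk(j,u(I),K,W(I))$. Then for every vertex $x$ of $G$,
\[
\Phi_j(F(x)\mid K)\ \ge\ \nu_I(\overline K)-\theta\big(L_j+\dist(z_{s+R^j},x)\big).
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Write $u=u(I)$.

Suppose first that the call returns in Step~1. Then $F(x)=(u,x)$ has length at most
$\delta_j+R^j+\dist(z_{s+R^j},x)\le L_j+\dist(z_{s+R^j},x)$. If $j=0$, then $u=z_s$. The
first part of the walk earns $\min\{\mu(D_{z_s}\setminus K),\kappa_0\}$, which is at least
$\nu_I(\overline K)$ by Claim~\ref{cl:ref}(ii) and~\eqref{eq:cap}. If instead
$W(I)<W_{\min}$, then no position of $I$ is live, since weights do not increase from parent
to child. So $\nu_I=0$. The lemma holds in both cases.

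Otherwise let $I_1,\dots,I_R$ be the children of $I$ in order, and put $s_t=s+tR^{j-1}$. We
show by induction on $t$ that, for every $x$,
\begin{equation}\label{eq:inner}
\Phi_{j,t}(F_t(x)\mid K)\ \ge\ \sum_{b=1}^t\nu_{I_b}(\overline K)
-\theta\big(\delta_j+t(\delta_{j-1}+L_{j-1})+\dist(z_{s_t},x)\big).
\end{equation}
The case $t=R$ is the lemma. The case $t=0$ holds because
$\dist(u,x)\le\delta_j+\dist(z_s,x)$.

Let $t\ge1$ and $y=u(I_t)=\pi_{j-1}(z_{s_{t-1}})$. Then
$\dist(u,y)\le\delta_j+R^j+\delta_{j-1}\le2R^j$, so $y\in Y$. Put $E=F_{t-1}(y)$ and
$K'=K\cup D(E)$. In round $t$, the recursive call for $y$ is exactly
$\Walk(j-1,u(I_t),K',W(I_t))$. By the induction on $j$,
\begin{equation}\label{eq:child}
\Phi_{j-1}(S_y(x)\mid K')\ \ge\ \nu_{I_t}(\overline{K'})
-\theta\big(L_{j-1}+\dist(z_{s_t},x)\big).
\end{equation}
The walk $E$ may have covered scenarios that $I_t$ was going to cover. The increase from
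$\varphi_{j,t-1}$ to $\varphi_{j,t}$ compensates for this. Indeed, the parts $P$ of $E$
given $K$ partition $K'\setminus K$, so~\eqref{eq:cap} gives
\begin{equation}\label{eq:bonus}
\Phi_{j,t}(E\mid K)-\Phi_{j,t-1}(E\mid K)=\sum_P\min\{\mu(P),\kappa_{j-1}\}
\ \ge\ \nu_{I_t}(K'\setminus K).
\end{equation}
The walk $E\circ S_y(x)$ is a candidate for $F_t(x)$, and
$\varphi_{j,t}\ge\varphi_{j-1}$. By \eqref{eq:add}, \eqref{eq:child}
and~\eqref{eq:bonus},
\begin{align*}
\Phi_{j,t}(F_t(x)\mid K)
&\ge\Phi_{j,t}(E\mid K)+\Phi_{j-1}(S_y(x)\mid K')\\
&\ge\Phi_{j,t-1}(E\mid K)+\nu_{I_t}(\overline K)
-\theta\big(L_{j-1}+\dist(z_{s_t},x)\big).
\end{align*}
Now bound $\Phi_{j,t-1}(E\mid K)$ by~\eqref{eq:inner} for $t-1$ and endpoint $y$. Since
$\dist(z_{s_{t-1}},y)\le\delta_{j-1}$, this proves~\eqref{eq:inner} for $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
Apply Lemma~\ref{lem:main} to the level-$h$ block, with $K=\emptyset$ and $x=r$. Its anchor
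is $u=\pi_h(z_a)$. By Claim~\ref{cl:ref}(i), $\dist(z_a,r)\le T/2$, and so
$\dist(r,u)\le T/2+\delta_h\le3T/4$. By Claim~\ref{cl:live}, the left side
of~\eqref{eq:accept} is at least
\[
\frac1{32}-\theta\Big(2T+\frac T2+\frac{3T}4\Big)\ >\ \frac1{32}-4\theta T\ =\ 0 .
\]
So the algorithm does not fail. Claims~\ref{cl:time} and~\ref{cl:sound} complete the proof.
\end{proof}

\section{Adaptive Traveling Repairman}\label{sec:trp}

In the \emph{orienteering} problem, vertices have non-negative rewards, and we seek an
$r$-tour of length at most $B$ with the largest reward. It has a polynomial-time
$4$-approximation. This follows from the $3$-approximation of~\cite{BBCM} by scaling the
rewards.

\begin{proof}[Proof of Theorem~\ref{thm:trp}]
Take $g_i(A)=|S_i\setminus A|$. By Theorem~\ref{thm:general}, it suffices to give a
$10$-finisher.

Given $(A,M,B)$, give each vertex $v\notin A$ the reward $\sum_{i\in M:\,v\in S_i}p_i$, and
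give the vertices of $A$ no reward. For any set $X$, the backlog
$b(X)=\sum_{i\in M}p_ig_i(A\cup X)$ is the total reward outside $X$. Run the orienteering
algorithm ten times with bound $B$, each time setting the rewards already collected to
zero. Let $\tau$ be the concatenation of the ten tours.

Let $\sigma$ be any $r$-tour of length at most $B$. If the reward collected so far is
$\Delta>0$ below the reward of $\sigma$, then $\sigma$ still offers at least $\Delta$. The
next run therefore collects at least $\Delta/4$. Since $(3/4)^{10}<1/16$, we get
$b(\tau)\le b(\sigma)+b(\emptyset)/16$. The bracket in~\eqref{eq:fin} is at least
$b(\sigma)$, so~\eqref{eq:fin} holds.
\end{proof}

\paragraph{Searching with clues} The same ratio holds when scenario $i$ has a non-empty
target set $X_i$ and we minimize the expected time to reach any target. The signals may
carry arbitrary clues, provided that they reveal whether the current vertex is a target.
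This is min-sum set cover with feedback~\cite{CGMT}, with metric switching costs.

Here $g_i(A)=[A\cap X_i=\emptyset]$. A $1$-finisher visits the vertex within distance $B/2$
of $r$ that removes the most backlog. To check~\eqref{eq:fin}, suppose that $\sigma$
contains a target $v$ of some scenario in $C$. Then $v$ is a target of all scenarios in
$C$, so visiting $v$ alone leaves backlog at most the bracket. If there is no such $v$, the
bracket is the entire backlog and~\eqref{eq:fin} is immediate.

\section{Adaptive Traveling Salesman Problem}\label{sec:tsp}

In \emph{group Steiner tree} we are given groups $X_1,\dots,X_k\subseteq V$, and we seek a
shortest $r$-tour that meets every group. We use one result of~\cite{GNR}: an
$\alpha$-approximation for \iso{} gives an $(\alpha+\frac32)$-approximation for \tsp{} on
the same input. For the last sentence of Theorem~\ref{thm:tsp}(b), we also need the
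following consequence of Theorem~\ref{thm:tour}.

\begin{lemma}\label{lem:gst}
A $\beta$-algorithm for informative tours gives an $O(\beta\log^2m)$-approximation for
group Steiner tree with at most $m$ groups.
\end{lemma}

\begin{proof}
An optimum of zero is easy to detect. Otherwise try $B=1,2,4,\dots$ until the following
loop succeeds. Let $\mu$ be uniform on the $k$ groups that are still uncovered, and let
$D_v$ be the set of those containing $v$. Find an informative tour, and repeat while a
group remains. The subroutine cannot fail once $B$ reaches the optimum.

A tour that covers $k'$ of the $k$ groups has gain at most $(k'/k)\log(2m)$. The fractions
$k'/k$ sum to at most $1+\ln m$. So the total length is $O(\beta B\log^2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
For \iso, let $g_i(A)=1$ if some other scenario agrees with $i$ on $A$, and $g_i(A)=0$
otherwise. The latency objective is then the expected time of identification. Returning to
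$r$ changes it by a factor of at most two. So for (a) and (b) it suffices to construct
finishers for this objective.

If $|M|=1$, there is no backlog. Let $|M|\ge2$. The left side of~\eqref{eq:fin} is at most
$p(M)$ for any $\tau$. The bracket equals $p(M)$ unless $C=\{i\}$ and $A\cup\sigma$
identifies $i$. In that case it equals $p(M)-p_i$. So~\eqref{eq:fin} holds for every $\tau$
unless $\sigma$ identifies a scenario $i$ with $p_i>p(M)/2$.

(a) With equal probabilities there is no such scenario. The tour that stays at $r$ is a
$0$-finisher.

(b) If there is no such scenario, stay at $r$. Otherwise it is unique. For each
$i'\in M\setminus\{i\}$, form the group $\{v:s_v(i')\ne s_v(i)\}$. Run the group Steiner
algorithm. Return its tour if the length is at most $\gamma B$, and otherwise stay at $r$.
If $A\cup\sigma$ identifies $i$, then $\sigma$ meets every group, so the computed tour is
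returned. That tour also identifies $i$, and the left side of~\eqref{eq:fin} is at most
$p(M)-p_i$. This is a $\gamma$-finisher. Lemma~\ref{lem:gst} and Theorem~\ref{thm:tour}
supply $\gamma=O(\log^{2+\eps}m)$ in polynomial time.

(c) Take $g_i(A)=[S_i\not\subseteq A]$, and let $b=\sum_{i\in M}p_ig_i(A)$. Two scenarios
in $C$ whose demands lie in $A\cup\sigma$ agree on that set, so they have the same demands.
Hence there is at most one such scenario $i$. The bracket in~\eqref{eq:fin} is
$b-p_ig_i(A)$ if $i$ exists, and $b$ otherwise. So only a scenario with $p_ig_i(A)>b/2$
matters, and there is at most one. For that scenario, compute a $\frac32$-approximate TSP
tour~\cite{Chr} on $\{r\}\cup(S_i\setminus A)$. Return it if its length is at most $3B/2$.
In all other cases stay at $r$. As in~(b), this is a $\frac32$-finisher.
\end{proof}

Part~(b) holds for any running time. For example, the quasi-polynomial algorithms
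of~\cite{GLL,GN} have $\gamma=O(\log^2m/\log\log m)$, and the same ratio follows for \tsp.

\section{Concluding Remarks}

We showed that, in adaptive routing with $m$ scenarios, learning the scenario adds only
$O(\log^{1+\eps}m)$ to the approximation ratio, whatever the metric. This determines the
exponent of the logarithm for \trp, and it ties \tsp{} to group Steiner tree.

We did not obtain the ratio $O(\log m)$ in polynomial time. By
Theorem~\ref{thm:reduction}, a polynomial-time $O(1)$-algorithm for informative tours would
give it. The lower bound also leaves a factor of $\log^\eps m$. Finally, the exponent in
our running time is large, and it would be useful to know whether a simple greedy rule can
exploit the same cancellation.

\appendix
\section{Hardness of Approximation for \trp}\label{app:hard}

Nagarajan~\cite{Nag} proved a $\log^{1-\eps}n$ lower bound for \trp{} on trees. For
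completeness, we give a reduction in terms of $m$. We use the theorem of Halperin and
Krauthgamer~\cite{HK}. For every fixed $\eps>0$, group Steiner tree with $k$ groups on a
tree has no quasi-polynomial-time $\log^{2-\eps}k$-approximation, unless
$\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{\operatorname{polylog}n})$.

\begin{theorem}
Under the same assumption, for every fixed $\eps\in(0,1)$, \trp{} on trees has no
quasi-polynomial-time $O(\log^{1-\eps}m)$-approximation.
\end{theorem}

\begin{proof}
Suppose that \trp{} has an $\alpha$-approximation on instances with at most $k$ scenarios.
We derive an $O(\alpha\log k)$-approximation for group Steiner tree with $k$ groups. Guess
a value $L>0$ between the optimum and twice the optimum, and delete the vertices farther
than $L$ from $r$.

Let $X_1,\dots,X_m$ be the groups that are still uncovered. If $m<72\alpha$, cover each by
its own round trip, at total cost $O(\alpha L)$. Otherwise build the following instance on
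a tree. For each $i$ and each $v\in X_i$, add a vertex $(v,i)$ at distance zero from $v$.
For each $i$, add a set $U_i$ of $n^2$ vertices at distance zero from each other, attached
to $r$ by its own edge of length $L$. The scenarios are equally likely, with
$S_i=\{(v,i):v\in X_i\}\cup U_i$.

One strategy follows the optimal group tour and visits all copies of its vertices. The
first demand identifies $i$, so the strategy can reach $U_i$ by time $3L$. It then serves
the at most $n$ remaining demands by time $(4+2n)L$. Its cost is at most $9n^2L$.

The approximate strategy therefore reaches $U_i$ in expected time at most $9\alpha L$. In
at least $m/2$ scenarios it does so by time $18\alpha L$. Let $\sigma$ be the walk that it
follows up to this time when it sees no demand. Each of these scenarios has a demand on
$\sigma$. The walk $\sigma$ meets at most $18\alpha$ of the sets $U_i$. So it covers at
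least $m/2-18\alpha\ge m/4$ groups, and it closes to a tour of length at most $36\alpha L$.
Repeating this $O(\log k)$ times covers all groups.
\end{proof}

\end{document}
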